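\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\title{The orders of the platonic and alternating 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}
\begin{abstract}
  We give a short proof of the theorem of Epa and Ganter on the orders
  of the String 2-groups over the finite subgroups of $Spin(3)$ and
  over the spin double covers $\widetilde A_n$ of the alternating
  groups. A computation with characters takes the place of stable
  homotopy theory. The statement needs a correction in two cases: the
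  order over $\widetilde A_n$ is $24$ for $n\geq6$, but it is $12$ for
  $n=4$ and $n=5$.
\end{abstract}
\maketitle

\section{Introduction}
A categorical central extension
$$
  1/\!\!/U(1)\longrightarrow\mathcal G\longrightarrow G
$$
of a finite group $G$ is determined by a class in
$H^3(G;U(1))\cong H^4(BG;\bbZ)$, and its {\em order} is the order of
this class. Examples arise by restricting the Lie 2-group $String(n)$
to finite subgroups of $Spin(n)$. Epa and Ganter \cite{EG} consider
two families of these: the finite subgroups of
$$
  \bbS^3\,=\,SU(2)\,=\,Spin(3),
$$
and the preimages $\widetilde A_n\subset Spin(n)$ of the groups
$A_n\subset SO(n)$ of even permutation matrices. They ask for a direct
way to obtain the orders. This note provides one.

\begin{Thm}\label{thm:main}
  \begin{enumerate}
  \item Over a finite subgroup $G\subset\bbS^3$, the extension
    $String(3)$ has order $|G|$.
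  \item Over $\widetilde A_n$, the extension $String(n)$ has order
    $24$ if $n\geq6$, and order $12$ if $n=4$ or $n=5$.
  \end{enumerate}
\end{Thm}

In \cite[Thm.~1.1]{EG}, the order in (2) is stated to be $24$ for all
$n\geq4$. {\em That statement is false for $n=5$.} It is also false for
$n=4$ when $String(4)$ is the restriction of the stable String
extension, as it is in \cite{EG} and here. It becomes true for $n=4$
if one uses instead the universal extension of $Spin(4)$, whose center
is $U(1)^2$. Remark \ref{rem:error} locates the missing factor of two,
and Remark \ref{rem:four} treats the second convention. We thus prove
every case of the original statement that is true, and find the
correct order in the others.

The treatment of $\widetilde A_n$ in \cite{EG}, which is the only
earlier one known to us, uses the plus construction, the
Barratt--Priddy--Quillen theorem, the isomorphism
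$\pi_3(\bbS^0)\cong\bbZ/24$ and the Adams $e$-invariant. We use none
of these. Part (1) is a Gysin sequence. Part (2) then follows from one
rule, Proposition \ref{prop:key}: replacing $g$ by $g^k$ in a character
multiplies the string class by $k^2$. A permutation character does not
change when $k$ is prime to the order of the group, and this gives the
upper bound $24$. The same rule, applied to the tetrahedron, the
icosahedron and the octahedron, gives the exact orders.

\subsection{Acknowledgments}
Several ideas are borrowed. The substitution $g\mapsto g^k$ is the
Adams operation \cite{Ad}. Bounding the order of a characteristic
class by its invariance under these operations, that is, under the
Galois group, is a method of Grothendieck \cite{Gr}, developed for
Chern classes by Eckmann and Mislin \cite{EM}. Johnson-Freyd \cite{JF}
obtains the bound $24$ in this way for anomalies of vertex operator
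algebras. Johnson-Freyd and Treumann \cite[\S4]{JTa} find lower bounds
by restricting to a finite subgroup of $SU(2)$ and comparing with
representations of $SU(2)$. Their subgroup is a quaternion group of
order $16$ in a copy of $\widetilde A_6$ inside Conway's group. The
independence of the spin structure in Lemma \ref{lem:character} is
\cite[Lemma~2.6]{JTb}. Proposition \ref{prop:platonic} is classical,
and its proof is a shortened form of that of \cite[Prop.~4.1]{EG}.
Whatever we use of these results is proved below.

\section{Extensions and characteristic classes}
Cohomology has integer coefficients from now on. Besides textbook
facts on characters and characteristic classes, we need only the
following description of the String 2-groups.

For a compact Lie group $K$, the central Lie 2-group extensions of $K$
with center $U(1)$ are classified by $H^4(BK)$, naturally in $K$. For
$n=3$ and $n\geq5$, the class of $String(n)$ is a generator of
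$H^4(BSpin(n))\cong\bbZ$, see \cite[Thms.~99 and 100]{SP}. Its sign
has no effect on orders. For $n=3$, we take the generator
$$
  u\,=\,-c_2(\bbC^2)\,\in\,H^4(BSU(2)).
$$
For $n\geq5$, we take the generator $\lambda_n$ satisfying
$$
  2\lambda_n\,=\,p_1(\bbR^n).
$$
The $\lambda_n$ are compatible with the inclusions
$Spin(n)\subset Spin(n+1)$, see \cite[\S1.4]{JTa}. We define
$\lambda_4$ and $\lambda_3$ by restriction. In agreement with
\cite[Cor.~5.8]{EG}, we let $String(4)$ be the extension with class
$\lambda_4$. The class $\lambda_3$, however, is not that of $String(3)$.

\begin{Lem}\label{lem:two}
  We have $\lambda_3=2u$.
\end{Lem}
\begin{proof}
  Restrict to the diagonal circle $U(1)\subset SU(2)$, and write
  $H^*(BU(1))=\bbZ[x]$. The weights of $\bbC^2$ are $\pm x$, so $u$
  restricts to $x^2$. The weights of $\bbR^3\otimes\bbC$ are $0$ and
  $\pm2x$, so $2\lambda_3=p_1(\bbR^3)$ restricts to $4x^2$.
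\end{proof}

\begin{Def}
  A {\em spin representation} of $K$ is a continuous homomorphism
  $r\colon K\to Spin(n)$ with $n\geq3$. Its {\em character}
  $\chi_r(g)$ is the trace of $r(g)$ on $\bbR^n$, and its {\em string
  class} is
  $$
    \lambda(r)\,=\,r^*\lambda_n\,\in\,H^4(BK).
  $$
\end{Def}
Direct sums are formed using the canonical map
$Spin(m)\times Spin(n)\to Spin(m+n)$, which sends both $(-1,1)$ and
$(1,-1)$ to $-1$. The string class does not change if we add trivial
summands to $r$ or conjugate it in $Spin(n)$.

\begin{Lem}\label{lem:character}
  Let $r$ and $s$ be spin representations of a finite group $G$.
  \begin{enumerate}
  \item We have $\lambda(r\oplus s)=\lambda(r)+\lambda(s)$.
  \item If $\chi_r=\chi_s$, then $\lambda(r)=\lambda(s)$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  The space $B(Spin(m)\times Spin(n))$ is 3-connected, so its fourth
  cohomology is torsion free. There we may divide the Whitney formula
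  for $p_1$ by two. Pulling back to $BG$ gives (1).

  In (2), the underlying orthogonal representations are conjugate in
  $O(n)$, hence in $SO(n+1)$. We may therefore assume that they are
  equal. Then $s=\epsilon r$ for a homomorphism
  $\epsilon\colon G\to\{\pm1\}$. View $\epsilon$ and the trivial
  homomorphism $1$ as maps to $Spin(3)$. Then $s\oplus1=r\oplus\epsilon$,
  so that $\lambda(s)=\lambda(r)+\lambda(\epsilon)$. The class
  $\lambda(\epsilon)=2\epsilon^*u$ vanishes, because $H^4(B\{\pm1\})$
  is killed by two.
\end{proof}

\subsection{Adams operations}
The next proposition is the main step. We prove it over $BSpin(n)$,
where there is no torsion in degree four and a circle detects
everything, and pass to the finite group only at the end.

\begin{Prop}\label{prop:key}
  Let $r$ be a spin representation of a finite group $G$. Let $W$ be
  an orthogonal representation of $G$, of dimension at least three,
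  with character
  $$
    \chi_W(g)\,=\,c+\chi_r(g^{k_1})+\dots+\chi_r(g^{k_l}),
  $$
  where $c$ is an integer and the $k_i$ are positive integers. Then
  $W$ lifts to a spin representation, and every lift $s$ satisfies
  $$
    \lambda(s)\,=\,(k_1^2+\dots+k_l^2)\,\lambda(r).
  $$
\end{Prop}
\begin{proof}
  Adding trivial summands to $r$ only changes $c$, so we may assume
  that $r$ takes values in $Spin(n)$ with $n\geq5$. By Newton's
  identities, the function
  $$
    \psi(a)\,=\,c+\operatorname{tr}(a^{k_1})+\dots+
    \operatorname{tr}(a^{k_l}),\quad\quad a\in SO(n),
  $$
  is an integer polynomial in the characters of the exterior powers of
  $\bbR^n$. Hence $\psi=\chi_P-\chi_Q$ for orthogonal representations
  $P$ and $Q$ of $SO(n)$, which we may take to have dimension at least
  three. As $Spin(n)$ is simply connected, they lift to spin
  representations of $Spin(n)$, again denoted $P$ and $Q$. Since
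  $\lambda_n$ is a generator, there is an integer $d$ with
  \begin{equation}\label{eq:d}
    \lambda(P)-\lambda(Q)\,=\,d\,\lambda_n.
  \end{equation}

  To find $d$, restrict to the circle $Spin(2)$. Let $L_k$ be the
  plane on which a lift of the rotation by $\theta$ acts as the
  rotation by $k\theta$. The Euler class $y$ of $L_1$ is non-zero, and
  $p_1(L_k)=k^2y^2$. Comparing characters on $Spin(2)$, we have, up to
  trivial summands,
  $$
    \bbR^n\,\cong\,L_1\quad\quad\text{and}\quad\quad
    P\,\cong\,Q\oplus L_{k_1}\oplus\dots\oplus L_{k_l}.
  $$
  So twice the equation \eqref{eq:d} restricts to
  $\sum k_i^2\,y^2=d\,y^2$ in $H^4(BSpin(2))\cong\bbZ$, and therefore
  $d=\sum k_i^2$.

  By hypothesis, $W\oplus(Q\circ r)$ and $P\circ r$ have the same
  character, so they are isomorphic as orthogonal representations of
  $G$. The Whitney formula gives $w_1(W)=0$ and $w_2(W)=0$, which means
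  that $W$ lifts. For any lift $s$, Lemma \ref{lem:character} and
  \eqref{eq:d} yield
  \[
    \lambda(s)\,=\,\lambda(P\circ r)-\lambda(Q\circ r)\,=\,d\,\lambda(r).
    \qedhere
  \]
\end{proof}

\begin{Cor}\label{cor:24}
  Let $r$ be a spin representation of a finite group $G$. If
  $\chi_r(g^k)=\chi_r(g)$ for all $g\in G$ and all $k$ prime to $|G|$,
  then $24\,\lambda(r)=0$.
\end{Cor}
\begin{proof}
  Write $|G|=5^am$ with $m$ prime to $5$, and choose $k>0$ with
  $$
    k\equiv2\pmod 5\quad\quad\text{and}\quad\quad k\equiv5\pmod m.
  $$
  Then $k$ is prime to $|G|$, so Proposition \ref{prop:key} gives
  $\lambda(r)=k^2\lambda(r)$. Thus $\lambda(r)$ is killed by $k^2-1$,
  and also by $|G|$, like every element of $H^4(BG)$. Since $k^2-1$ is
  prime to $5$ and congruent to $24$ modulo $m$, we have
  $\gcd(k^2-1,|G|)=\gcd(24,m)$.
\end{proof}

\section{The platonic groups}
The first part of Theorem \ref{thm:main} is the following statement.

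\begin{Prop}\label{prop:platonic}
  For a finite subgroup $G\subset\bbS^3$, the class $u|_G$ has order
  $|G|$.
\end{Prop}
\begin{proof}
  The bundle $EG\times_G\bbC^2$ over $BG$ has Euler class $-u|_G$.
  Since $G$ acts freely on $\bbS^3$, its sphere bundle is homotopy
  equivalent to $\bbS^3/G$. So we have the exact Gysin sequence
  $$
    H^3(\bbS^3/G)\longrightarrow\bbZ
    \xrightarrow{\;\;-u|_G\;\;}H^4(BG).
  $$
  The first map evaluates a class on the fibre $\bbS^3\to\bbS^3/G$.
  This is a covering of degree $|G|$ between closed, connected,
  oriented 3-manifolds. Hence the image of the first map is $|G|\bbZ$.
\end{proof}

Let $T$, $I$ and $O$ be the rotation groups of the tetrahedron, the
icosahedron and the octahedron. Their preimages $2T$, $2I$ and $2O$ in
$\bbS^3$ have orders $24$, $120$ and $48$. We let $T\cong A_4$ and
$I\cong A_5$ act on four and five letters in the usual way, and we let
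$O\cong S_4$ act on the six two-element subsets of $\{1,2,3,4\}$. In
this last action, a transposition acts as a product of two
transpositions. So we have homomorphisms
$$
  T\xrightarrow{\;\cong\;}A_4,\quad\quad
  I\xrightarrow{\;\cong\;}A_5,\quad\quad
  O\longrightarrow A_6.
$$

\begin{Lem}\label{lem:solids}
  These three maps lift to homomorphisms
  $$
    s_4\colon 2T\longrightarrow\widetilde A_4,\quad\quad
    s_5\colon 2I\longrightarrow\widetilde A_5,\quad\quad
    s_6\colon 2O\longrightarrow\widetilde A_6,
  $$
  whose string classes have orders $12$, $12$ and $24$, respectively.
\end{Lem}
\begin{proof}
  Write $\tau(g)$ for the trace of a rotation $g\in SO(3)$. It equals
  $3,-1,0,1$ when $g$ has order $1,2,3,4$. If $g$ has order $5$, with
  eigenvalues $1$ and $\zeta^{\pm1}$, then
  $$
    \tau(g^3)+\tau(g^4)\,=\,2+\zeta+\zeta^2+\zeta^3+\zeta^4\,=\,1.
  $$
  The table lists the number of fixed points of $g$ in each of the
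  three actions. Comparison with these values of $\tau$ gives the
  last column.
  $$
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|ccccc|c}
    \text{order of }g & 1&2&3&4&5 & \text{permutation character}\\
    \hline
    T & 4&0&1&-&- & 1+\tau(g)\\
    I & 5&1&2&-&0 & -1+\tau(g^3)+\tau(g^4)\\
    O & 6&2&0&0&- & \tau(g)+\tau(g^2)
  \end{array}
  $$
  Apply Proposition \ref{prop:key}, with $r$ the inclusion of $2T$,
  $2I$ or $2O$ in $Spin(3)$ and $W$ the permutation representation. We
  obtain lifts $s_n$ to $Spin(n)$. They take values in
  $\widetilde A_n$, since this is the full preimage of $A_n$. The sums
  $\sum k_i^2$ are $1$, $25$ and $5$, and $\lambda(r)$ is the
  restriction of $2u$ by Lemma \ref{lem:two}. Hence
  $$
    \lambda(s_4)=2u|_{2T},\quad\quad
    \lambda(s_5)=50u|_{2I},\quad\quad
    \lambda(s_6)=10u|_{2O}.
  $$
  By Proposition \ref{prop:platonic}, the orders of these classes are
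  \[
    \frac{24}{\gcd(24,2)}=12,\quad\quad
    \frac{120}{\gcd(120,50)}=12,\quad\quad
    \frac{48}{\gcd(48,10)}=24.
    \qedhere
  \]
\end{proof}

\section{The alternating groups}
Let $\widetilde\varrho_n$ be the inclusion of $\widetilde A_n$ in
$Spin(n)$. For $n\geq4$, the class of $String(n)$ over
$\widetilde A_n$ is $\lambda(\widetilde\varrho_n)$.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
  Let $n\geq6$. If $k$ is prime to $|\widetilde A_n|$, then $g$ and
  $g^k$ generate the same subgroup, so they fix the same letters. By
  Corollary \ref{cor:24}, the order of $\lambda(\widetilde\varrho_n)$
  divides $24$. The pull-back of this class along
  $$
    2O\xrightarrow{\;s_6\;}\widetilde A_6\,\subseteq\,\widetilde A_n
  $$
  is $\lambda(s_6)$, which has order $24$ by Lemma \ref{lem:solids}.
  So the order is exactly $24$.

  Let $n=4$ or $n=5$. The image of $s_n$ maps onto $A_n$. It also
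  contains $-1$, because a double transposition is a rotation by $\pi$
  in a single plane, so that its lifts square to $-1$. Hence $s_n$ is
  onto, and it is an isomorphism by counting. It follows that
  $\lambda(\widetilde\varrho_n)$ has the same order as $\lambda(s_n)$,
  namely $12$.
\end{proof}

\begin{Rem}\label{rem:error}
  The proof of \cite[Lemma~5.9]{EG} asserts that an inclusion
  $Spin(3)\to Spin$, conjugate to the standard one, induces an
  isomorphism on $H_3$. For these groups $H_3(K)\cong H_4(BK)$ is dual
  to $H^4(BK)$, so Lemma \ref{lem:two} shows that the induced map is
  multiplication by $\pm2$. This accounts for the discrepancy, and it
  is why the lower bound for $n\geq6$ has to come from a subgroup
  other than $\widetilde A_4$.

  The failure for $n=4$ and $n=5$ can be confirmed without Proposition
  \ref{prop:key}. The group $\widetilde A_4$ fixes a vector in
  $\bbR^4$, so it lies in a conjugate of $Spin(3)$. By Lemma
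  \ref{lem:two}, its string class is twice an element of
  $H^4(B\widetilde A_4)$, and is therefore killed by $12$. Since
  $\widetilde A_4$ has index $5$ in $\widetilde A_5$, the transfer
  gives $60\,\lambda(\widetilde\varrho_5)=0$. Neither class can have
  order $24$.
\end{Rem}

\begin{Rem}\label{rem:four}
  The group $Spin(4)=\bbS^3\times\bbS^3$ also carries the extension
  $String(3)\times String(3)$, with center $U(1)^2$, which is the
  universal one in the sense of \cite{EG}. Its class is the pair of
  pull-backs of $u$ along the two projections. The stabilizer of a
  non-zero vector in $\bbR^4$ is conjugate to the diagonal, so both
  projections are injective on $\widetilde A_4$. By Proposition
  \ref{prop:platonic}, this extension has order $24$ over
  $\widetilde A_4$. There is no such alternative for $n=5$, since
  $\lambda_5$ generates $H^4(BSpin(5))$.
\end{Rem}

\end{document}
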